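# A consistent symbolic criterion for generalized synchronization of multidimensional chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that generalized synchronization can be decided from a single trajectory. Let two smooth signals be recorded from a diffeomorphism with an ergodic hyperbolic Sinai–Ruelle–Bowen (SRB) measure. A refinement of the coding used in symbolic CTQ-analysis gives a coefficient of synchronism that converges almost surely to $1/m$, where $m$ is the number of trajectories of the second signal compatible with a trajectory of the first. The limit is $1$ under generalized synchronization and at most $1/2$ otherwise. No mixing rate, continuity of the link, or drive–response structure is assumed. The coefficient is computed exactly, in time linear in the number of signals and almost linear in the record length. The time structure of synchronism is also recovered. Examples show that the T-alphabet alone cannot decide the question, and that no finite-precision test can if either hyperbolicity or the SRB property is dropped.

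**Keywords:** chaotic systems, generalized synchronization, symbolic CTQ-analysis, SRB measure, consistent test.

## 1. Introduction

Two chaotic systems are in generalized synchronization when the motion of one determines that of the other [1]. The link between them may be very irregular, which makes this regime hard to recognize in data.

The available diagnostics include nearest-neighbour and continuity statistics [1, 2], the auxiliary system method [3], which needs a replica of the response, and ordinal transcripts, whose performance has recently been examined numerically [4]. Nonsmooth and multivalued links [5] hamper the data-based methods [6], and common indicators can disagree with the auxiliary system [7].

Makarenko [8] proposed a diagnostic based on a 17-letter T-alphabet. It maximizes the frequency of a one-to-one correspondence between the symbols of $N$ signals. That paper proves no relation between this coefficient and the existence of a link. It also leaves the maximization, over as many as $(17!)^{N-1}$ correspondences, to a suboptimal algorithm.

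The closest rigorous work is that of Rulkov and Afraimovich [9]. They use the symbolic prehistory of the drive to resolve a nondifferentiable link, assuming a uniformly contracting response. Stark [10] proves regularity of the link on sets of large measure when the conditional Lyapunov exponents are negative. These results describe a link whose existence follows from the hypotheses.

In statistics, measures of functional dependence can be estimated from independent samples [11, 12]. Such a measure can be arbitrarily close to its maximum when no link exists, so a convergent estimate does not give a decision. For general ergodic processes, even independence is not consistently testable [13].

In this paper we construct a symbolic coefficient whose limit is exactly $1/m$, where $m\in\{1,2,\dots,\infty\}$ is the number of branches of the link (Theorem 1). Comparing it with $3/4$ therefore gives the correct verdict on all sufficiently long records. To our knowledge, no earlier diagnostic has been proved to do this for nonuniformly hyperbolic systems. The proof has two parts: an ergodic theorem at fine scales that needs no mixing rate, and a proof that a merely measurable link forgets its past exponentially fast.

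## 2. The symbolic analysis

### 2.1. The dynamical system

Let $f$ be a $C^2$ diffeomorphism of a compact, possibly disconnected, Riemannian manifold $M$ of dimension $d$. It describes the whole coupled ensemble, including unobserved variables. Fix $b>0$ with $\|Df^{\pm1}\|\le e^b$.

Let $\mu$ be an ergodic hyperbolic SRB measure. Thus no Lyapunov exponent is zero, some exponent is positive, and the conditional measures on the unstable manifolds $W^u(z)$ are absolutely continuous. We write $d^u$ for distance within an unstable manifold and use three standard facts.

**(F1)** There is a measurable partition $\xi$ such that $f^{-1}\xi$ refines $\xi$. For almost every $z$, the element $\xi(z)$ lies in $W^u(z)$ and contains a neighbourhood of $z$ there. The conditional measure $\mu_z$ on $\xi(z)$ is equivalent to leaf volume [14, Lemma 3.1.1 and Corollary 6.1.4].

**(F2)** There are $\lambda\in(0,1/2)$ and compact sets, called Pesin blocks, of measure arbitrarily close to 1 with the following properties [15]. On each block, the discs $W^s_{\rm loc}(z)$ and $W^u_{\rm loc}(z)$ have uniform size, vary continuously in $C^1$, and are uniformly transverse. Moreover,
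$$\operatorname{dist}(f^kw,f^kz)\le Ce^{-\lambda k}\operatorname{dist}(w,z),\qquad w\in W^s_{\rm loc}(z),\quad k\ge0 .$$
For close points $z,z'$ of a block, $W^u_{\rm loc}(z)\cap W^s_{\rm loc}(z')$ is a single point $[z,z']$, which tends to $z$ uniformly as $z'\to z$.

**(F3)** On a small piece of a block, the holonomy along its stable discs between any two of its unstable discs preserves sets of zero leaf volume [15].

The signals are $x_k=X(f^kz)$ and $y_k=Y(f^kz)$, where $X$ and $Y$ are arbitrary vector-valued $C^1$ functions with $N$ components in total. Vectors carry the maximum norm. We call $\mathbf x=(x_k)_{k\in\mathbb Z}$ and $\mathbf y=(y_k)_{k\in\mathbb Z}$ the *records*.

Let $\nu_{\mathbf x}$ be the conditional law of $\mathbf y$ given $\mathbf x$. The number $\nu_{\mathbf x}(\{\mathbf y\})$ is $f$-invariant, hence almost surely constant. So either $\nu_{\mathbf x}$ is almost surely uniform on a fixed number $m$ of points, or it is almost surely nonatomic. In the second case put $m=\infty$ and $1/m=0$.

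**Definition.** The number $m$ is the *multiplicity* of $y$ over $x$. *Generalized synchronization* holds if $m=1$, that is, if $\mathbf y$ is almost surely a measurable function of $\mathbf x$.

This allows arbitrary delays in the link. If $x$ is the full state of an invertible autonomous drive, it is the usual condition $y_k=F(x_k)$. The case $1<m<\infty$ corresponds to multivalued synchronization [5].

### 2.2. The T-alphabet and its refinement

The T-symbol of a scalar signal $s$ at time $k$ records the signs of $\Delta_-=s_k-s_{k-1}$ and $\Delta_+=s_{k+1}-s_k$, together with the comparison of $|\Delta_-|$ and $|\Delta_+|$ [8]. We also code increments, but on a grid that becomes finer as the record grows.

Put $U=X\circ f-X$ and $V=Y\circ f-Y$. Increments lose no information, since almost surely
$$x_0=\int X\,d\mu-\lim_{n\to\infty}\frac1n\sum_{k=1}^n(x_k-x_0).$$
From now on we identify each record with its sequence of increments.

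Choose an offset $\theta$ uniformly in $[0,1)$. The *words of depth* $p$ are
$$A_p(z)=\bigl(\lfloor2^p(U(f^jz)-\theta)\rfloor\bigr)_{|j|\le p},\qquad B_p(z)=\bigl(\lfloor2^p(V(f^jz)-\theta)\rfloor\bigr)_{|j|\le p},$$
with rounding done componentwise. Each takes finitely many values. The word $A_p$ determines $A_q\circ f^j$ whenever $q+|j|\le p$, and the words $A_p$ together determine $\mathbf x$. The same holds for $B_p$ and $\mathbf y$.

For a record of length $K$ we use two depths $L=L(K)$ and $\ell=\ell(K)$ satisfying
$$\ell\to\infty,\qquad \ell/L\to0,\qquad L/\ln K\to0.\tag{1}$$
For example, $L=\lceil(\ln K)^{2/3}\rceil$ and $\ell=\lceil(\ln K)^{1/3}\rceil$ work for every system.

### 2.3. Frequencies of words

Let $\mu_K$ be the empirical measure of $fz,\dots,f^Kz$. Since the words change with $K$, Birkhoff's theorem does not control their frequencies. The following lemma does. It is a geometric analogue of the theorem of Marton and Shields on growing blocks of weak Bernoulli processes [16], and its first step is a form of Hopf's argument.

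**Lemma 1.** Let $0<\beta<1/d$. For almost every $z$,
$$\sup_g|\mu_K(g)-\mu(g)|\to0,$$
where $g$ ranges over all functions $M\to[0,1]$ with Lipschitz constant at most $K^\beta$.

*Proof.* Let $\mathcal L_n$ be the class of functions $M\to[0,1]$ with Lipschitz constant at most $e^{\sqrt n}$. For $g\in\mathcal L_n$ put
$$G=\frac1n\sum_{j=n}^{2n-1}g\circ f^j,\qquad e_n(z)=\sup_{g\in\mathcal L_n}|\mu_z(G)-\mu(g)|.$$

*Step 1: $e_n\to0$ almost everywhere.* Partition almost all of $M$ into countably many small pieces $P$ of blocks. Let $\pi$ project $P$ along its stable discs onto one of its unstable discs.

The set $P\cap W^u(z)$ is covered by countably many unstable discs of $P$. By (F1) and (F3), $\pi_*(\mu_z|_P)$ is therefore absolutely continuous with respect to volume. So is its average $\pi_*(\mu|_P)$. The set where the density of this average vanishes is null for $\pi_*(\mu_z|_P)$, for almost every $z$. Hence $\pi_*(\mu_z|_P)$ has a density with respect to $\pi_*(\mu|_P)$.

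Compose this density with $\pi$ on each piece $P$ to obtain a probability density $\rho_z$ on $M$. The measures $\mu_z$ and $\rho_z\mu$ have the same projections on every piece. They thus admit a coupling $\kappa_z$ carried by pairs $(w,w')$ whose forward orbits approach each other exponentially. Consequently,
$$e_n(z)\le\int\min\Bigl\{1,\ e^{\sqrt n}\sup_{j\ge n}\operatorname{dist}(f^jw,f^jw')\Bigr\}d\kappa_z+\Bigl\|\frac1n\sum_{j=n}^{2n-1}\rho_z\circ f^{-j}-1\Bigr\|_{L^1(\mu)}.$$
The first term tends to zero by dominated convergence, and the second by the mean ergodic theorem.

*Step 2: a martingale approximation.* Let $\mathcal F_k$ be the $\sigma$-algebra of $f^{-k}\xi$. These increase with $k$. Put $\widetilde G=\mathbb E(G\mid\mathcal F_{3n})$. Then $|G-\widetilde G|\le e'_n\circ f^{3n}$, where
$$e'_n(w)=\int\min\Bigl\{1,\ e^{\sqrt n}\sup_{i\ge n}\operatorname{dist}(f^{-i}w,f^{-i}w')\Bigr\}d\mu_w(w').$$
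Since $\xi(w)\subset W^u(w)$, we have $e'_n\to0$ almost everywhere.

Take $n=\lceil\ln^2K\rceil$, so that $\mathcal L_n$ contains the class in the lemma. With $D=\widetilde G-\mathbb E(G\mid\mathcal F_0)$, we have
$$|\mu_K(g)-\mu(g)|\le\frac{2n}K+\mu_K(e'_n\circ f^{3n})+\mu_K(e_n)+|\mu_K(D)|.\tag{2}$$
The two middle terms do not depend on $g$ and tend to zero almost surely. To see this, bound $e_n+e'_n$ by its supremum over $n\ge n_0$, apply Birkhoff's theorem on the first $2K$ steps, and let $n_0\to\infty$.

*Step 3: concentration.* The variable $D\circ f^k$ is bounded by 1, is $\mathcal F_{k+3n}$-measurable, and has conditional mean zero given $\mathcal F_k$. Along each residue class of $k$ modulo $3n$, these variables are martingale differences. For large $K$, Azuma's inequality [17] gives
$$\mu\{|\mu_K(D)|>\varepsilon\}\le6n\exp\bigl(-\varepsilon^2K/(12n)\bigr).$$

The class in the lemma contains a uniform $\varepsilon$-net of size at most $\exp(C_\varepsilon K^{\beta d})$. It is obtained by rounding the values of $g$ on a grid of mesh comparable to $\varepsilon K^{-\beta}$. As $\beta d<1$, the union bound over this net is summable in $K$. By Borel–Cantelli and (2), the upper limit of the supremum in the lemma is at most $3\varepsilon$ almost surely. ∎

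Let $E_p$ be the set where some component of $U$ or $V$ is within $4^{-p}$ of $\theta+2^{-p}\mathbb Z$. The mean of $\mu(E_p)$ over $\theta$ is at most $2N2^{-p}$. Hence $\sum_pp\,\mu(E_p)<\infty$ for almost every $\theta$. Fix such an offset and put
$$D_K=\bigcup_{|j|\le L}f^{-j}E_L\ \cup\ \bigcup_{|j|\le\ell}f^{-j}E_\ell .$$
Then $\mu(D_K)\to0$.

**Lemma 2.** Almost surely, $\sup_S|\mu_K(S)-\mu(S)|\to0$, where $S$ ranges over all sets determined by the pair $(A_L,B_\ell)$.

*Proof.* Put $r_K=c\,4^{-L}e^{-bL}$, with $c>0$ small in terms of the Lipschitz constants of $U$ and $V$. A point outside $D_K$ has the same two words as every point within distance $r_K$ of it. Thus
$$g=\max\{0,\,1-\operatorname{dist}(\cdot,S)/r_K\}$$
satisfies $1_S\le g\le1_S+1_{D_K}$. Its Lipschitz constant is $K^{o(1)}$ by (1). Lemma 1 gives $\mu_K(S)\le\mu(S)+\mu(D_K)+o(1)$, uniformly in $S$. Applying this to the complement of $S$ gives the reverse inequality. ∎

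## 3. Generalized synchronization

### 3.1. The coefficient of synchronism

We replace the one-to-one correspondence of [8] by an arbitrary map $\varphi$ from words of $x$ to words of $y$.

**Definition.** The signals are *synchronous at time $k$* with respect to $\varphi$ if $B_\ell(f^kz)=\varphi(A_L(f^kz))$. The *coefficient of synchronism* $\delta_K$ is the largest fraction of synchronous times in $1,\dots,K$ attained by any $\varphi$.

If $n_K(A,B)$ counts the occurrences of a pair of words, then
$$\delta_K=\frac1K\sum_A\max_Bn_K(A,B).\tag{3}$$
This is the proportion of correct predictions used by Goodman and Kruskal [18]. The global optimum is found separately for each $A$. Radix sorting computes (3) in $O(NKL)$ operations on letters, so the cost is linear in the size of the ensemble.

**Theorem 1.** Let $f,\mu,X,Y$ be as in Section 2.1, and let the depths satisfy (1). For almost every $\theta$ and $\mu$-almost every $z$,
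$$\lim_{K\to\infty}\delta_K=\frac1m .$$
In particular, for all sufficiently large $K$, the inequality $\delta_K>3/4$ holds if and only if there is generalized synchronization. If $m<\infty$, the integer nearest to $1/\delta_K$ is eventually $m$.

The main difficulty is the lower bound. The word $B_\ell$ demands increasing precision, and for an arbitrary measurable link there is no evident reason why $A_L$ should supply it.

### 3.2. Rigidity of the link

The next two lemmas give the required estimate. They are in the spirit of Livšic's regularity theorem for measurable solutions of cohomological equations [19]. The first handles unstable directions that neither signal sees.

**Lemma 3.** Suppose $m<\infty$. There are a set $H$ of positive measure, an integer $h$, and $r>0$ with the following property. If $z\in H$ and $w\in W^u(z)$ with $d^u(w,z)<r$, then some $\widetilde w\in W^u(z)$ has the same two records as $w$ and satisfies
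$$d^u(\widetilde w,z)\le h\max_{|j|\le h}|U(f^jw)-U(f^jz)|.\tag{4}$$

*Proof.* Restrict to $T_zW^u(z)$ the differentials of all components of $U\circ f^j$, $j\in\mathbb Z$. Let $a$ be the dimension of their span. Let $a'\ge a$ be the dimension when the components of $V\circ f^j$ are included. Both numbers are invariant, hence almost everywhere constant.

For typical $z$, (F1) shows that these dimensions occur at almost every point of a leaf neighbourhood of $z$. Linear independence is an open condition. The dimensions are therefore at most $a$ and $a'$ at every point of that neighbourhood.

Choose $a$ components of the functions $U\circ f^j$ with independent differentials at $z$, and call them $s$. Add $a'-a$ components of the functions $V\circ f^j$, called $s'$, preserving independence. Complete these to $C^1$ coordinates $(s,s',v)$ on a small cube around $z$ in $W^u(z)$.

By the dimension bounds, every $U\circ f^j$ depends only on $s$ in this cube, and every $V\circ f^j$ depends only on $(s,s')$. In particular, $s$ determines $\mathbf x$, while $s'$ is part of $\mathbf y$.

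By (F1) again, at almost every point of the cube $\mathbf y$ is one of the $m$ atoms of $\nu_{\mathbf x}$. On a subset of full volume, $s'$ thus takes at most $m$ values for each $s$. Fubini's theorem forces $a'=a$. So both records depend only on $s$.

Let $\widetilde w$ have coordinates $(s(w),v(z))$. It has the same records as $w$, and $d^u(\widetilde w,z)\le C(z)|s(w)-s(z)|$ for $w$ near $z$. This proves (4) with $h$ and $r$ depending on $z$.

On a fixed block, for fixed $h$ and sufficiently small $r$, the asserted property is closed in $z$. Indeed, all points involved lie in compact unstable discs that vary continuously. Countably many such closed sets cover almost all of $M$, and we take $H$ to be one of positive measure. ∎

**Lemma 4.** Suppose $m<\infty$ and $\varepsilon>0$. There are a set $\Lambda$ with $\mu(\Lambda)>1-\varepsilon$ and constants $\sigma,\eta,C>0$ such that the following holds for all $n\ge0$. If $z,z'\in\Lambda$, $\operatorname{dist}(z,z')<\eta$, and
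$$|U(f^kz)-U(f^kz')|\le\sigma e^{-\lambda k}\qquad(0\le k\le n+h),\tag{5}$$
then
$$|V(f^kz)-V(f^kz')|\le Ce^{-\lambda k/4}\qquad(0\le k\le n).$$

*Proof.* Let $h\le k_1<k_2<\cdots$ be the successive times from $h$ onward at which $f^kz\in H$. Birkhoff's theorem gives $k_{i+1}-k_i=o(k_i)$. Put $\gamma=\min\{1,\lambda/(2b)\}$. Choose a constant $R$ and a subset $\Lambda$ of a block, with $\mu(\Lambda)>1-\varepsilon$, on which
$$k_1\le R,\qquad k_{i+1}-k_i\le\gamma k_i+R\quad(i\ge1).$$

Let $\sigma\in(0,1)$, to be fixed below. By (F2), we can choose $\eta$ so that $w=[z,z']$ satisfies
$$d^u(w,z)\le\sigma,\qquad\operatorname{dist}(f^kw,f^kz')\le\sigma e^{-\lambda k}\quad(k\ge0).\tag{6}$$
With $C_1=1+\operatorname{Lip}U$, (5) and (6) give
$$|U(f^kw)-U(f^kz)|\le C_1\sigma e^{-\lambda k}\qquad(0\le k\le n+h).\tag{7}$$
Put $C_2=hC_1e^{\lambda h}$, and fix $\sigma$ so that $C_2e^{bR}\sigma<r$.

We claim that whenever $k_i\le n$, there is $w_i\in W^u(f^{k_i}z)$ with the same records as $f^{k_i}w$ and with
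$$d^u(w_i,f^{k_i}z)\le C_2\sigma e^{-\lambda k_i}.\tag{8}$$
For $i=1$, the point $f^{k_1}w$ is within leaf distance $e^{bR}\sigma<r$ of $f^{k_1}z$. Lemma 3 and (7) give $w_1$.

Given $w_i$, for $k_i\le k\le k_{i+1}$ we have
$$d^u(f^{k-k_i}w_i,f^kz)\le e^{b(\gamma k_i+R)}C_2\sigma e^{-\lambda k_i}\le C_2e^{bR}\sigma e^{-\lambda k_i/2}<r.\tag{9}$$
If $k_{i+1}\le n$, apply Lemma 3 at $f^{k_{i+1}}z$ to the point $f^{k_{i+1}-k_i}w_i$. This point has the same records as $f^{k_{i+1}}w$, so (7) bounds the right side of (4). This proves (8) for $i+1$.

Now let $k\le n$ and $k_i\le k<k_{i+1}$. Since $V(f^kw)=V(f^{k-k_i}w_i)$ and $k\le2k_i+R$, (9) gives
$$|V(f^kw)-V(f^kz)|\le C'e^{-\lambda k/4}.$$
For $k<k_1\le R$, this bound holds after enlarging $C'$. Combining it with (6) completes the proof. ∎

### 3.3. Proof of Theorem 1

For a finite-valued variable $Z$, write
$$\Pi(Z\mid\cdot)=\mathbb E\max_c\mu(Z=c\mid\cdot)$$
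for the best probability of guessing $Z$ from the given information. Changing $Z$ on a set of measure $\varepsilon$ changes $\Pi$ by at most $\varepsilon$.

Applying Lemma 2 to the sets $\{B_\ell=\varphi(A_L)\}$ gives $\delta_K-\Pi(B_\ell\mid A_L)\to0$ almost surely. It remains to find the limit of $\Pi(B_\ell\mid A_L)$.

*Upper bound.* The partitions defined by $B_\ell$ are finite and nested, and they separate records. The largest $\nu_{\mathbf x}$-mass of a cell decreases to the largest mass of an atom. Indeed, König's lemma gives a nested chain of cells whose masses are at least the limit, and its intersection contains at most one record. Therefore
$$\Pi(B_\ell\mid A_L)\le\Pi(B_\ell\mid\mathbf x)\downarrow1/m.\tag{10}$$
This settles the case $m=\infty$.

*Lower bound.* Let $m<\infty$ and take $\Lambda$ from Lemma 4. Split $\Lambda$ into finitely many pieces of diameter less than $\eta$. Let $I(z)$ be the positive index of the piece containing $z$, with $I=0$ outside $\Lambda$. Put $t=\lfloor L/2\rfloor$ and $I'=I\circ f^{-t}$.

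Suppose $z$ and $z'$ have the same word $A_L$ and the same nonzero value of $I'$. Apply Lemma 4 to $f^{-t}z$ and $f^{-t}z'$, with $n=t+\ell$. For large $K$, condition (5) holds, because $n+h\le L$ and $2^{-L}\le\sigma e^{-\lambda L}$. Since $\ell=o(L)$, we obtain
$$|V(f^jz)-V(f^jz')|\le Ce^{-\lambda(t-\ell)/4}<4^{-\ell}\qquad(|j|\le\ell).$$
If $z\notin D_K$, it follows that $B_\ell(z)=B_\ell(z')$. Hence $B_\ell$ agrees with some function $Z_K=\psi_K(A_L,I')$ outside a set of measure $\varepsilon+o(1)$.

Next we remove the auxiliary index. By martingale convergence, $\mu(I=i\mid A_t)\to\mu(I=i\mid\mathbf x)$ in $L^2$ for each $i$. The word $A_L$ determines $A_t\circ f^{-t}$, and the $\sigma$-algebra of $\mathbf x$ is invariant. Conditional expectation is an orthogonal projection, so
$$\|\mu(I'=i\mid A_L)-\mu(I'=i\mid\mathbf x)\|_2\le\|\mu(I=i\mid A_t)-\mu(I=i\mid\mathbf x)\|_2\to0.$$
Since $A_L$ is a function of $\mathbf x$ and the number of indices is fixed,
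$$|\Pi(Z_K\mid A_L)-\Pi(Z_K\mid\mathbf x)|\le\sum_i\|\mu(I'=i\mid A_L)-\mu(I'=i\mid\mathbf x)\|_1\to0.$$
Replacing $Z_K$ by $B_\ell$ in both terms and using (10), we get
$$\Pi(B_\ell\mid A_L)\ge\Pi(B_\ell\mid\mathbf x)-2\varepsilon-o(1)\ge\frac1m-2\varepsilon-o(1).$$
As $\varepsilon$ is arbitrary, the theorem follows. ∎

The initial point need not lie on the attractor. Moving $z$ along its stable manifold changes the averages in Lemma 1 by $O(\ln K/K)$, and the proof uses the orbit only through that lemma. Theorem 1 therefore holds on the stable manifolds of typical points, whose union has positive volume [20].

## 4. Time structure of synchronization

The method also measures intermittent synchronism in the original alphabet. Let $Z$ be the vector of T-symbols of $y$ at time 0. Choose $\varphi_K$ to maximize the empirical frequency $\delta^T_K$ of the event $\{Z=\varphi_K(A_L)\}$. Let $J_k$ indicate this event at time $k$.

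As in [8], a *synchronous domain* is a maximal run of ones in $J_1,\dots,J_K$. Let $H^{\rm SD}_K[n]$ count the domains of length $n$.

**Theorem 2.** Under the hypotheses of Theorem 1, $\delta^T_K\to\Pi(Z\mid\mathbf x)$ almost surely. Suppose also that the most probable value $Z^*$ of $Z$ given $\mathbf x$ is almost surely unique, and put $J_k^*=1_{\{Z=Z^*\}}\circ f^k$. Then, almost surely, $J_k=J_k^*$ at all but $o(K)$ times, and for every $n$,
$$\frac{H^{\rm SD}_K[n]}K\to\mu\bigl(J^*_0=0,\ J^*_1=\dots=J^*_n=1,\ J^*_{n+1}=0\bigr).$$

*Proof.* Fix a measurable choice of $Z^*$. For each $\varepsilon>0$, the pair $(Z,Z^*)$ agrees with a function of some fixed $(A_p,B_p)$ outside a set of measure $\varepsilon$. Birkhoff's theorem controls the frequency of that set. Hence Lemma 2 also holds for the sets determined by $(A_L,Z,Z^*)$.

It follows that $\delta^T_K-\Pi(Z\mid A_L)\to0$. Martingale convergence gives the first assertion. Treating $\varphi_K$ as a fixed map, we also obtain $\mu(Z=\varphi_K(A_L))\to\Pi(Z\mid\mathbf x)$.

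Let $g$ be the difference between the two largest conditional probabilities of $Z$ given $\mathbf x$. Under the uniqueness assumption, $g>0$ almost surely, and
$$\int_{\{\varphi_K(A_L)\ne Z^*\}}g\,d\mu\le\Pi(Z\mid\mathbf x)-\mu(Z=\varphi_K(A_L))\to0.$$
Thus the measure of $\{\varphi_K(A_L)\ne Z^*\}$ tends to zero, and so does its empirical frequency. Changing one $J_k$ changes $H^{\rm SD}_K[n]$ by a bounded amount. Birkhoff's theorem applied to $J^*$ now gives the last assertion. ∎

Every correspondence admitted in [8] predicts $Z$ from the current T-symbol of $x$. The limit of the coefficient $\delta^s$ of [8] is therefore at most $\Pi(Z\mid\mathbf x)$, which is the best value attainable by any measurable link.

## 5. Examples

Throughout this section, $\Phi(w_1,w_2)=(2w_1+w_2,\,w_1+w_2)$ is the cat map of $\mathbb T^2$.

### 5.1. The T-alphabet is insufficient

The coefficient $\delta^s$ can err in both directions, even for uniformly hyperbolic systems.

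*Perfect T-synchronism without a link.* On $\mathbb T^2\times\mathbb T^2\times\mathbb Z_3$ with its volume, take $f(w,w',j)=(\Phi w,\Phi w',j+1)$ and
$$X=c_j+0.1\cos2\pi w_1,\qquad Y=c_j+0.1\cos2\pi w'_1,\qquad(c_0,c_1,c_2)=(0,1,3).$$
The increments lie within $0.2$ of $1$, $2$ and $-3$, so both T-symbols depend only on $j$. Hence $\delta^s=1$. However, $w'$ is independent of $\mathbf x$, so $m=\infty$ and $\delta_K\to0$.

The synchronized pair $Y=X$ produces exactly the same T-sequences. No procedure reading only these sequences can distinguish the two cases.

*A polynomial link that looks like independence.* Take $f=\Phi$, $X=\cos2\pi w_1$ and $Y=\cos2\pi qw_1$, with $q$ a positive integer. Then $y_k$ is a Chebyshev polynomial of $x_k$, so $\delta_K\to1$.

Multiplication by $q$ commutes with $\Phi$. Thus the T-symbol of $y$ at $w$ is the T-symbol of $x$ at $qw$. For $g_1,g_2\in L^2$, Fourier expansion gives
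$$\int g_1(w)g_2(qw)\,dw\to\int g_1\int g_2\qquad(q\to\infty).$$
So the limiting value of $\delta^s$ tends to $\sum_ip_i^2$, where $p_i$ are the probabilities of the T-symbols of $x$. This is its value for two independent copies of $x$. It is at most $1/2$, because each sign of an increment has probability $1/2$.

### 5.2. Neither hypothesis on the measure can be dropped

A *finite-precision test* is a sequence of measurable rules answering "yes" or "no". The $K$th rule reads $\theta$ and finitely many samples and increments, rounded on a grid $\theta+2^{-p}\mathbb Z$. Their number and the depth $p$ may be any functions of $K$. The test is *consistent* for a system if the probability of a correct answer tends to 1. The test of Theorem 1 is of this kind.

**Theorem 3.** No finite-precision test for generalized synchronization is consistent on either of the following classes:

1. ergodic SRB measures of analytic diffeomorphisms with exactly one zero Lyapunov exponent, with smooth observables;
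2. ergodic hyperbolic measures of smooth diffeomorphisms, with smooth observables.

The proof uses Baire category, in the manner of the topological approach to testing in [21].

*Proof.* For the first class, take
$$f_\alpha(w,u,j)=(\Phi w,\,u+\alpha,\,j+1)\quad\text{on }\mathbb T^2\times\mathbb T\times\mathbb Z_2.$$
Let $X$ be a smooth embedding of $(w,u)$ in Euclidean space, and let $Y=j$.

For irrational $\alpha$, volume is an ergodic SRB measure. The variable $j$ is independent of $\mathbf x$, so $m=2$.

If $\alpha$ is rational with even reduced denominator $q$, every ergodic component of volume is the product of the volume of $\mathbb T^2$ with an orbit of length $q$. Each component is SRB. On each, $u$ determines $j$, so $m=1$.

Let $P_K(\alpha)$ be the probability of "yes" when the initial point is drawn from volume. At any fixed $\alpha$, the numbers being rounded almost surely avoid the grid. By dominated convergence, $P_K$ is continuous.

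Consistency would give $P_K(\alpha)\to1$ at the above rationals and $P_K(\alpha)\to0$ at all irrationals. The sets
$$\{\alpha:\ P_K(\alpha)>1/2\ \text{for some }K\ge n\}$$
would then be open and dense. Their intersection contains an irrational by Baire's theorem, a contradiction.

For the second class, take the product of two smooth horseshoe maps, and let $X$ and $Y$ embed the two factors. Draw $(u,j)$ uniformly from $\mathbb T\times\mathbb Z_2$. Start the two horseshoes at the points with itineraries
$$\bigl(1_{[0,1/2)}(u+k\alpha)\bigr)_{k\in\mathbb Z},\qquad(j+k\bmod2)_{k\in\mathbb Z}.$$
All resulting invariant measures are hyperbolic. For irrational $\alpha$, the measure is ergodic and $m=2$. For even reduced denominator $q$, the first itinerary has least period $q$, so $m=1$ on every ergodic component.

At any fixed $\alpha$, the itineraries are continuous in $\alpha$ for almost every $u$. Thus $P_K$ is again continuous, and the same argument applies. ∎

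## 6. Conclusion

For every ergodic hyperbolic SRB measure of a $C^2$ diffeomorphism and every pair of $C^1$ signals, the coefficient (3) converges almost surely to the reciprocal of the number of branches of the link. It decides generalized synchronization without knowledge of the equations, the direction of coupling, or the regularity of the link. Its exact computation avoids the combinatorial search of [8], and the same coding recovers the spectrum of synchronous domains.

The results are asymptotic and give no bound on the record length required for a particular system. Measurement noise, noninvertible maps and flows are not treated. Theorem 3 shows that an extension to systems with a neutral direction, such as flows sampled at a fixed step, must use additional structure.
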